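\documentclass[prx,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Counting the quantized vortices that thread diffraction catastrophes in aberrated Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many quantized vortices thread the caustics of an aberrated Bose--Einstein condensate, and how they are distributed, in the limit of a strong lens. We prove that their number grows as the square of the imprinted phase, with a density fixed by the classical rays. Inside the astroid, hyperbolic umbilic and swallowtail caustics this density is $(2A/\pi^3)\arctan(a_{\min}/a_{\max})$, where $A$ is the area spanned by the four ray momenta and the $a_j$ are the ray amplitudes. The elliptic umbilic is solved in terms of one cubic equation. A thin ring carrying the phase $\beta\cos2\theta$ produces asymptotically $C\beta^2$ vortices, where $C\approx1.14$ is an explicit integral. Removing the center of a condensate multiplies the vortex density on the axis of the trefoil caustic by exactly six. For an arbitrary aberration of a thin ring we prove a parity rule that decides whether a vortex skeleton forms.
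\end{abstract}

\maketitle

\section{Introduction}

Waves brought to an imperfect focus draw caustics. Rainbows, the bright network on the floor of a pool and the images formed by gravitational lenses all display the few shapes classified by catastrophe theory \cite{BerryUpstill}. On the scale of the wavelength these bright shapes are pierced by dark lines around which the phase winds. Such vortex skeletons are known for light and have been observed with electrons \cite{Petersen}.

Simula, Petersen and Paganin \cite{Simula} proposed to create them in Bose--Einstein condensates. Their simulations showed that astigmatism, coma, trefoil and pentafoil aberrations fill the caustics of a ring-shaped condensate with staggered vortex lattices. They also found that the ring geometry and the mean field enrich these lattices. They did not obtain the number or the density of the vortices. Matter-wave caustics have since been imaged in an atom laser \cite{Mossman}, and recent analytic work treats the fringes produced by a cubic lens anharmonicity along one axis \cite{Guyomard,Schwersenz}. Vortex lattices inside an optical astroid have been computed numerically \cite{Borghi}.

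Much is known about individual zeros. They have been located for the cusp \cite{Pearcey,Kaminski} and described for the elliptic umbilic \cite{BNW}, the hyperbolic umbilic and the swallowtail \cite{Nye}. Three plane waves give a regular vortex lattice \cite{Nicholls}, which has been used to estimate the number of vortices behind three pinholes \cite{Ruben}. Four plane waves cancel when their phasors close into a hinged quadrilateral, whose side lengths decide the topology of the vortex lines \cite{OHolleran}. Mean vortex densities are known for Gaussian random waves \cite{BerryDennis}. A diffraction catastrophe is neither periodic nor random, however, and we know of no counting law for the four-ray catastrophes or for general aberrations.

Here we prove such a law and evaluate it in closed form for the four-ray catastrophes. We borrow three ideas. Local limits of semiclassical waves are sums of plane waves with random phases \cite{Bourgain,Ingremeau}. The mean number of zeros of such a sum is a transverse volume on a torus \cite{Soprunova}. Finally, the signed magnifications of a catastrophe obey sum rules \cite{Dalal,Aazami}. The new steps are to control all the zeros, including those on the caustic, and to use the sum rules to integrate the motion of the hinged quadrilateral.

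\section{Model}

We consider a quasi-two-dimensional condensate of atoms of mass $M$, with amplitude $u({\bf r})\ge0$ and lengths in units of its radius $R$. A thin lens acting for a time $\Delta t$ imprints the phase
$\lambda W=-(V_{\rm lens}+gu^2)\Delta t/\hbar$.
The interaction $g$ is present during the pulse in protocol (I) of Ref.~\cite{Simula} and absent in protocol (II). In both protocols the atoms then fly freely for a time $\tau$. Up to a factor without zeros, the final wavefunction is
\begin{equation}
\Psi_\lambda({\bf x})=\int u\,e^{i\lambda[\Phi({\bf r})-{\bf x}\cdot{\bf r}]}d^2r,
\quad \Phi=W+\frac d2r^2 .
\label{fresnel}
\end{equation}
Here $d=MR^2/\lambda\hbar\tau$ is the defocus and ${\bf x}/d$ is the position on the detector. We let $\lambda\to\infty$ at fixed $u$ and $\Phi$. Unless stated otherwise, $\Phi$ is smooth and $u$ is smooth with compact support.

We also use three idealizations, which we call the \emph{algebraic models}. The first is the thin ring,
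\begin{equation}
\Psi_\lambda=\int_0^{2\pi}e^{i\lambda f}d\theta,\quad
f=W(\theta)-x_1\cos\theta-x_2\sin\theta,
\label{ring}
\end{equation}
where $W$ is a trigonometric polynomial of degree $m\ge2$. Every finite sum of Zernike aberrations restricts to a trigonometric polynomial on the ring. The second is Eq.~(\ref{fresnel}) with $u=1$ and a cubic polynomial $\Phi$ whose leading form has no repeated factor. This gives the two umbilics. The third is $\int e^{i\lambda f}dt$ with $f=P(t)-x_1t-x_2t^2$ and $P$ of degree four or five, which gives the cusp and the swallowtail.

The rays through ${\bf x}$ are the stationary points of the phase, with stationary values $S_j({\bf x})$ and momenta ${\bf p}_j=\nabla S_j$. In Eq.~(\ref{fresnel}) the ray launched from ${\bf r}_j$ has ${\bf p}_j=-{\bf r}_j$, signed magnification $\mu_j=1/\det\Phi''({\bf r}_j)$ and amplitude $a_j=u({\bf r}_j)|\mu_j|^{1/2}$. For the one-dimensional integrals $\mu_j=1/f''$ and $a_j=|\mu_j|^{1/2}$.

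A \emph{ray region} is a connected open set reached by $n\ge1$ smoothly labeled nondegenerate rays, none starting on the edge of the condensate. In such a region the method of stationary phase gives, after division by a constant,
\begin{align}
\Psi_\lambda({\bf x}+{\bm\xi}/\lambda)&=F_{{\bf x},\phi_\lambda({\bf x})}({\bm\xi})+o(1),\label{local}\\
F_{{\bf x},\phi}({\bm\xi})&=\sum_{j=1}^n a_j({\bf x})\,e^{i\phi_j+i{\bf p}_j({\bf x})\cdot{\bm\xi}},\notag
\end{align}
where $\phi_{\lambda,j}=\lambda S_j+{\rm const}$. The error tends to zero with all its ${\bm\xi}$ derivatives, uniformly on compact sets.

We require the following at almost every ${\bf x}$.
\begin{itemize}
\item[(i)] $\sum\ell_j{\bf p}_j\ne0$ for every nonzero integer vector $\ell$ with $\sum\ell_j=0$.
\item[(ii)] If $n\le3$, the largest amplitude differs from the sum of the others.
\item[(iii)] The differences ${\bf p}_j-{\bf p}_k$ of two distinct pairs of rays are not parallel.
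\end{itemize}
These conditions are generic. Adding a polynomial of degree at most $3n-1$ to $\Phi$ moves the $n$ launch points and Hessians independently, and the conditions exclude a null set of these data. By Fubini's theorem they hold for almost every such polynomial. We verify them directly for each aberration treated below.

A vortex is an isolated zero with nonzero winding number. Let $N^\pm_\lambda(B)$ be the number of vortices of each sign in $B$, and put $N_\lambda=N_\lambda^++N_\lambda^-$. Throughout, $B$ is bounded and its boundary has zero area.

\section{Results}

\subsection{Counting law}

Let $Q$ be the open unit square centered at the origin, and let $\nu({\bf x},\phi)$ count the nondegenerate zeros of $F_{{\bf x},\phi}$ in $Q$. We define the vortex density as the average over independent uniform phases,
\begin{equation}
\rho({\bf x})=\langle\nu({\bf x},\phi)\rangle_\phi .
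\end{equation}

\emph{A ray region satisfying (i)--(iii) has an open subset of full measure such that, for every $B$ with closure in this subset,}
\begin{equation}
\lim_{\lambda\to\infty}\frac{N^\pm_\lambda(B)}{\lambda^2}=\frac12\int_B\rho\,d^2x .
\label{law}
\end{equation}
\emph{For any other $B$ in the region, the right side bounds the lower limit from below. The algebraic models have no exceptional set: Eq.~(\ref{law}) holds whenever such ray regions cover almost all of $B$, even if caustics cross it. Almost everywhere, $\rho>0$ if the largest amplitude is less than the sum of the others, and $\rho=0$ if it is greater.}

We prove this in five steps.

\emph{1. Typical phases.} For $n\le2$, condition (ii) leaves $F$ without zeros. For $n\ge3$, let $Z=\{\zeta:\sum a_je^{i\zeta_j}=0\}$ in the $n$-torus. It is smooth and of codimension two, except on finitely many circles where all the phasors are collinear. By (ii) these circles occur only for $n\ge4$. Zeros of $F_{{\bf x},\phi}$ are the preimages of $\phi$ under
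\begin{equation}
Z\times\mathbb R^2\ni(\zeta,{\bm\xi})\mapsto(\zeta_j-{\bf p}_j\cdot{\bm\xi})_{j=1}^n .
\label{map}
\end{equation}
On the smooth part of $Z$, a zero is nondegenerate exactly when this map is regular there. The collinear circles and $Z\times\partial Q$ have images of dimension less than $n$.

Let $\mathcal G$ be the set of $({\bf x},\phi)$ for which all zeros in $\overline Q$ are nondegenerate and interior. It is open, and by Sard's theorem it has full measure. The signed counts $\nu^\pm$ are locally constant on $\mathcal G$. Since $F_{{\bf x},-\phi}({\bm\xi})=\overline{F_{{\bf x},\phi}(-{\bm\xi})}$, we have $\langle\nu^\pm\rangle=\rho/2$.

\emph{2. Averaging.} Let $h({\bf x},\phi)$ be continuous, compactly supported and invariant under a common shift of the phases. Then
\begin{equation}
\int h({\bf x},\phi_\lambda({\bf x}))\,d^2x\to\int\langle h\rangle\,d^2x .
\label{equi}
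\end{equation}
It suffices to check this for $h=b({\bf x})e^{i\ell\cdot\phi}$ with $\sum\ell_j=0$ and $\ell\neq0$. By (i), the gradient of $\sum\ell_jS_j$ vanishes only on a closed null set, and integration by parts away from that set gives the limit zero.

Let $\nu^\pm_\lambda({\bf x})=N^\pm_\lambda({\bf x}+Q/\lambda)$. Choose a continuous shift-invariant cutoff $0\le\eta\le1$, compactly supported in the part of $\mathcal G$ above the interior of $B$. For large $\lambda$, Eq.~(\ref{local}) gives $\nu_\lambda^\pm=\nu^\pm({\bf x},\phi_\lambda)$ wherever $\eta({\bf x},\phi_\lambda)\neq0$. Each vortex is counted by a set of ${\bf x}$ of area $\lambda^{-2}$, so
\begin{equation}
\lambda^{-2}N_\lambda^\pm(B)\ge\int\eta\,\nu_\lambda^\pm\,d^2x\to\int\langle\eta\nu^\pm\rangle\,d^2x .
\end{equation}
Letting $\eta$ increase to one proves the lower bound.

Suppose now that, for large $\lambda$,
\begin{equation}
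\nu_\lambda^\pm\le L\quad\text{on a neighborhood of }\overline B .
\label{bound}
\end{equation}
Then only $o(\lambda^2)$ vortices lie within $1/\lambda$ of $\partial B$, and $\lambda^{-2}N_\lambda^\pm(B)=\int_B\nu_\lambda^\pm+o(1)$. By Eq.~(\ref{equi}), the part discarded by the cutoff is at most $L\int_B\langle1-\eta\rangle+o(1)$, which can be made arbitrarily small. Thus Eq.~(\ref{bound}) implies Eq.~(\ref{law}).

\emph{3. The bound for the algebraic models.} Differentiating $\Psi_\lambda$ inserts a polynomial into the integrand, or a trigonometric polynomial for the ring. Integration by parts reduces every such integral to finitely many moments, with coefficients polynomial in ${\bf x}$ and $\epsilon=1/\lambda$.

For the ring, the identity $\int(f'+\epsilon k)e^{ik\theta+i\lambda f}d\theta=0$ has constant nonzero extreme coefficients and leaves the moments with $-m<k\le m$. For the cusp and swallowtail it leaves the powers $t^k$ with $k<\deg f'$. For the umbilics, the leading forms of $\partial_1\Phi$ and $\partial_2\Phi$ are coprime quadratics. They generate all forms of degree three or more, and four moments remain.

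The vector of moments, whose first component we take to be $\Psi_\lambda$, therefore obeys $\epsilon\,\partial_iV=\mathsf A_i({\bf x},\epsilon)V$ with polynomial matrices $\mathsf A_i$. Integration along a segment gives
\begin{equation}
V({\bf x}+\epsilon{\bm\xi})=\mathsf M({\bm\xi},{\bf x},\epsilon)V({\bf x}),
\end{equation}
where $\mathsf M$ is analytic, also at $\epsilon=0$. Normalize $V({\bf x})$ to unit length and let ${\bf x}$ range over a closed disk. The zero sets in $\overline Q$ are then fibers of a single compact semianalytic set, with parameters $({\bf x},\epsilon,V)$ and $0\le\epsilon\le1$. Gabrielov's theorem states that the fibers of such a set have a uniformly bounded number of connected components \cite{Gabrielov}. This proves Eq.~(\ref{bound}) everywhere, caustics included.

\emph{4. The bound for smooth condensates.} Fix ${\bf x}$ where (i) and (iii) hold and $n\ge3$. We claim that for every $\phi$ the common zeros of ${\rm Re}F$ and ${\rm Im}F$, continued to $\mathbb C^2$, are isolated.

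Otherwise they contain an analytic arc ${\bm\xi}(t)$. For $j<n$ put $y_j=i({\bf p}_j-{\bf p}_n)\cdot[{\bm\xi}(t)-{\bm\xi}(0)]$ and $w_j=e^{y_j}$. Then
\begin{equation}
b_n+\sum_{j<n}b_jw_j=0,\qquad b'_n+\sum_{j<n}b'_j/w_j=0,
\end{equation}
with nonzero coefficients. The second expression has a pole at $w_1=0$ on the hyperplane defined by the first, so it does not vanish identically there. The $y_j$ and $w_j$ thus generate a field of transcendence degree at most $2+(n-3)=n-1$.

Ax's theorem \cite{Ax} states that $k$ power series without constant term, linearly independent over $\mathbb Q$, generate with their exponentials a field of transcendence degree at least $k+1$ over $\mathbb C$. Hence the $y_j$ are rationally dependent. By (i) the arc lies on a line with a real direction ${\bf e}$. But $F$ can vanish on that line only if each ${\bf e}\cdot{\bf p}_j$ equals another one, contrary to (iii). This proves the claim.

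Each zero therefore has finite multiplicity, meaning that the ideal generated by ${\rm Re}F$ and ${\rm Im}F$ has finite codimension there. This number limits the splitting of the zero. Suppose $F_k\to F$ in $C^\infty$ and $L$ zeros of $F_k$ converge to one point. The polynomials of degree less than $L$ that vanish at these zeros form a subspace of codimension $L$. It contains the Kergin interpolants \cite{Kergin} of all elements of the ideal of $F_k$, and these interpolants converge to Taylor polynomials. The multiplicity is thus at least $L$.

If Eq.~(\ref{bound}) failed in every neighborhood of ${\bf x}$, a sequence of rescaled fields with unboundedly many zeros in $Q$ would converge to some $F_{{\bf x},\phi}$. We have just excluded this. So Eq.~(\ref{bound}) holds locally on an open set of full measure, and compactness gives it for $\overline B$.

\emph{5. Positivity.} If one amplitude exceeds the sum of the others, $Z$ is empty. If each is less than that sum, $Z$ contains noncollinear polygons. Suppose the map (\ref{map}) were singular at all of them. On an open set of constant rank its kernel would integrate to a curve of zeros of one $F_{{\bf x},\phi}$, contradicting step 4. Hence some phase gives a nondegenerate zero. This zero persists for nearby phases, so $\rho>0$.

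\subsection{Three and four rays}

Let $A$ be the area of the convex hull of the momenta. Three phasors obeying the strict triangle inequalities close in two mirror-image ways. Each gives a lattice of density $2A/(2\pi)^2$ \cite{Nicholls}, so
\begin{equation}
\rho=A/\pi^2 .
\label{three}
\end{equation}
This applies throughout the cusp, where the residue identity $\sum\mu_j=0$ makes the phasor triangle right-angled.

For four rays, $Z$ modulo a common rotation is the curve $\Gamma$ of shapes of a hinged quadrilateral. Apply the area formula to the map (\ref{map}) on the torus of relative phases. Expanding its Jacobian in cofactors gives
\begin{equation}
\rho=\frac1{(2\pi)^3}\int_\Gamma\Big|\sum_jc_j\,d\phi_j\Big| .
\label{four}
\end{equation}
Here $|c_j|$ is twice the area of the triangle formed by the other three momenta, and $\sum c_j=0$, $\sum c_j{\bf p}_j=0$. The four triangles cover the hull twice, so $\sum|c_j|=4A$.

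Consider now the astroid, given by Eq.~(\ref{ring}) with $W=\frac12\cos2\theta$, the two umbilics and the swallowtail. Their four rays obey the sum rules \cite{Dalal,Aazami}
\begin{equation}
\sum\mu_j=0,\qquad\sum\mu_j{\bf p}_j=0 .
\label{sum}
\end{equation}
For the one-dimensional integrals these say that the residues of $t^kdt/f'$ with $0\le k\le2$, or of $e^{ik\theta}d\theta/f'$ with $|k|\le1$, add to zero. For the umbilics they are the Euler--Jacobi identities for the intersections of two conics.

No three of the momenta are collinear, so their affine relation is unique and $c_j\propto\mu_j$. Since $|\mu_j|=a_j^2$,
\begin{equation}
\rho=\frac{A\,\mathcal V}{2\pi^3\sum a_j^2},\qquad
\mathcal V=\int_\Gamma\Big|\sum_j\mu_j\,d\phi_j\Big| .
\label{V}
\end{equation}
The weights in the integral are now the squared sides of the quadrilateral itself, which is what makes it solvable.

The sum rules also establish the hypotheses. Condition (i) fails only where all ratios $\mu_j/\mu_k$ are rational, and (iii) only where some $\mu_j+\mu_k=0$. Except in the focal plane of an umbilic, which we exclude, each of these four-ray regions has a cusp on its boundary. There three magnifications diverge while the fourth, say $\mu_4$, stays finite. The analytic functions $\mu_4/\mu_j$ with $j\neq4$ are therefore nonconstant, and both failures occur only on null sets.

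\subsection{Astigmatism aberration}

For $W=\frac12\cos2\theta$ four rays reach each point inside the astroid $|x_1|^{2/3}+|x_2|^{2/3}=2^{2/3}$. The signs of the $\mu_j$ alternate around the ring.

\emph{Whenever Eq.~(\ref{V}) holds with two magnifications of each sign,}
\begin{equation}
\rho=\frac{2A}{\pi^3}\arctan\frac{a_{\min}}{a_{\max}}
\label{arctan}
\end{equation}
\emph{almost everywhere.}

To derive this, label the rays so that $a_1$ is smallest and $a_1^2+a_3^2=a_2^2+a_4^2\equiv I$. Then $a_3$ is largest, and almost everywhere $a_1<a_2,a_4$. The phasors $z_j$, regarded as plane vectors, satisfy
\begin{equation}
2(z_1+z_2)\cdot(z_2+z_3)=a_2^2+a_4^2-a_1^2-a_3^2=0 .
\end{equation}
The diagonals of the quadrilateral thus stay perpendicular as it flexes. Place its vertices at $(s_1,0)$, $(0,t_1)$, $(s_2,0)$ and $(0,t_2)$, with
\begin{align}
s_1&=a_1\cos\omega,& s_2&=(a_2^2-t_1^2)^{1/2},\notag\\
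t_1&=a_1\sin\omega,& t_2&=\pm(a_4^2-s_1^2)^{1/2}.
\end{align}
The two signs give two mirror-image circles, which make up $\Gamma$. Take $t_2>0$, so that the diagonals $X=s_2-s_1$ and $Y=t_2-t_1$ are positive. Using $a_j^2d\phi_j=z_j\times dz_j$ we find, up to an overall sign,
\begin{equation}
\sum\mu_jd\phi_j=YdX-XdY=XY\Big(\frac{s_1}{t_2}+\frac{t_1}{s_2}\Big)d\omega .
\end{equation}
The shift $\omega\to\omega+\pi$ reverses $s_1$ and $t_1$ and preserves $s_2$ and $t_2$. Averaging the modulus over this shift replaces $XY$ by $s_2t_2+s_1t_1$. The result is a total derivative,
\begin{align}
(s_2t_2+s_1t_1)\Big(\frac{s_1}{t_2}+\frac{t_1}{s_2}\Big)
&=\frac{a_2^2s_1}{s_2}+\frac{a_4^2t_1}{t_2}=\frac{dH}{d\omega},\notag\\
H&=a_2^2\arcsin\frac{t_1}{a_2}-a_4^2\arcsin\frac{s_1}{a_4}.
\end{align}
The only critical points of $H$ are $(\cos\omega,\sin\omega)=\pm(-a_4,a_2)/\sqrt I$, where $H=\pm I\arcsin(a_1/\sqrt I)$. Each circle contributes four times the maximum. Hence $\mathcal V=8I\arctan(a_1/a_3)$, and Eq.~(\ref{V}) gives Eq.~(\ref{arctan}).

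At the center of the astroid $A=2$ and the amplitudes are equal, so $\rho=1/\pi^2$. This agrees with the local field $\cos\xi_1+e^{i\gamma}\cos\xi_2$, whose zeros form a square lattice of spacing $\pi$.

We can now count the whole skeleton. The rays are the intersections of the unit circle with the hyperbola $2r_1r_2-x_1r_2+x_2r_1=0$. The two chords joining rays of equal sign cross inside the circle and form a degenerate conic through the same four points. They can therefore be written uniquely as
\begin{equation}
r_1\cos\alpha+r_2\sin\alpha=v,\quad r_1\sin\alpha+r_2\cos\alpha=w,
\end{equation}
with $|\alpha|<\pi/4$. Comparing coefficients gives $\sin2\alpha=-2vw$ and
\begin{equation}
{\bf x}=2\,(v\cos\alpha+w\sin\alpha,\;-w\cos\alpha-v\sin\alpha).
\end{equation}
The crossing point satisfies $1-r^2=D/\cos^22\alpha$, where
\begin{equation}
D=1-v^2-w^2-8v^2w^2 .
\end{equation}
Thus $(v,w)\mapsto{\bf x}$ maps the set $D>0$ bijectively onto the interior of the astroid. Its Jacobian has modulus $4D/\cos2\alpha$, and $A=2\cos2\alpha\,[(1-v^2)(1-w^2)]^{1/2}$.

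By Eq.~(\ref{sum}) the crossing point is the intensity-weighted mean of the ends of either chord. Both chords are cut into pieces with the same product, so the longer chord is cut more unevenly, in the ratio $a_{\min}^2:a_{\max}^2$. For $|v|<|w|$ the cut lies at distance $|w|(1+2v^2)/\cos2\alpha$ from its midpoint. Therefore
\begin{equation}
\chi\equiv2\arctan\frac{a_{\min}}{a_{\max}}=\arctan\frac{\sqrt D}{|w|(1+2v^2)} .
\end{equation}
The imprinted phase is $\beta\cos2\theta$ with $\lambda=2\beta$. Adding the eight equivalent sectors, we obtain
\begin{align}
N&=[C+o(1)]\,\beta^2,\label{total}\\
C&=\frac{256}{\pi^3}\iint\limits_{0<v<w,\;D>0}\!\!\sqrt{(1-v^2)(1-w^2)}\,D\chi\,dv\,dw .\notag
\end{align}
This expression is exact. To estimate it, put $v=tw$. Quadrature by hand gives the inner integrals $0.207$, $0.176$, $0.132$, $0.100$ and $0.079$ at $t=0,\frac14,\frac12,\frac34,1$, and hence $C\approx1.14$. As shown in Sec.~\ref{penta}, any bounded part of the exterior of the astroid adds only $o(\beta^2)$ vortices.

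\subsection{Coma aberration}

For primary coma, $W=r_1r^2$ with $u=1$, the substitution $r_1=s+t$, $r_2=\sqrt3(s-t)$ turns the cubic into $4(s^3+t^3)$. For $d\ne0$ this is an unfolded hyperbolic umbilic. The signs of the $\mu_j$ add up to the degree of the gradient map, which is zero, so there are two of each sign. Equations (\ref{law}) and (\ref{arctan}) therefore give the number of vortices in every bounded part of the four-ray region, up to the caustic. The same holds for the swallowtail, where the signs of $f''$ alternate.

\subsection{Trefoil aberration}

For $W=\frac13(r_1^3-3r_1r_2^2)$, $u=1$ and $d\neq0$, the gradient map has degree $-2$. Inside the deltoid one ray, labeled $0$, is opposite in sign to the other three, and $a_0^2=a_1^2+a_2^2+a_3^2$. For $0\le q\le1/a_0$ and $\{i,j,k\}=\{1,2,3\}$ define
\begin{align}
\alpha_l&=\arccos(qa_l),\qquad g_l=a_l\sin\alpha_l,\notag\\
E_k&=g_0+g_k-g_i-g_j,\notag\\
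T_k&=a_0^2\alpha_0+a_k^2\alpha_k-a_i^2\alpha_i-a_j^2\alpha_j .
\end{align}

\emph{If $a_0+a_k>a_i+a_j$, then $E_k$ has a unique zero $q_k$. Otherwise put $q_k=0$. The $q_k^2$ that are nonzero are roots of one cubic, and almost everywhere}
\begin{equation}
\rho=\frac{A}{\pi^3a_0^2}\sum_{k=1}^3T_k(q_k).
\label{elliptic}
\end{equation}

To prove this, absorb a sign into $z_0$ so that $z_0=z_1+z_2+z_3$. We may assume $a_0+a_k\ne a_i+a_j$, since the difference is analytic and nonzero on the axis. Then $\Gamma$ is smooth, and $\mathcal V$ is the variation along it of $\Theta=\sum_{k=1}^3a_k^2(\phi_k-\phi_0)$.

\emph{Critical points.} By the method of Lagrange multipliers, a critical point can be rotated so that $\cos\phi_l=qa_l$ for all four rays, with $q>0$. The quadrilateral then closes if one of the eight functions $g_0\pm g_1\pm g_2\pm g_3$ vanishes. Their product is a polynomial in $q^2$ of degree at most four. Its quartic coefficient contains the factor $a_0^2-a_1^2-a_2^2-a_3^2=0$, so the degree is at most three.

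At $q=1/a_0$ we have $g_0=0$ and $g_i^2+g_j^2-g_k^2=2a_i^2a_j^2/a_0^2>0$. Thus $g_1,g_2,g_3$ obey the strict triangle inequalities, and every $E_k$ is negative there. At $q=0$, $E_k=a_0+a_k-a_i-a_j$ is positive, except possibly for the smallest $a_k$. The other five functions have the same sign at both ends. At least two of the $E_k$ change sign, and only three roots are available. Hence each $E_k$ that changes sign has exactly one zero, at which $E_k'<0$, and there are no other zeros.

The zero $q_k$ gives the critical point
\begin{equation}
(\phi_0,\phi_k,\phi_i,\phi_j)=(-\alpha_0,\alpha_k,-\alpha_i,-\alpha_j),
\end{equation}
where $\Theta=T_k$. Its mirror image has $\Theta=-T_k$.

\emph{The first of these is a maximum.} Differentiating the closure condition twice gives $q\ddot\Theta=\mathcal B(\dot\phi,\dot\phi)$. Here $\mathcal B$ is the diagonal form with entries $(g_0,g_k,-g_i,-g_j)$, of signature $(2,2)$. The vector ${\bf 1}=(1,1,1,1)$ is null. The closure condition and its first derivative show that ${\bf 1}$, $\dot\phi$ and $(\cot\phi_l)$ are mutually orthogonal. The last of these has square $-qE_k'>0$. Since ${\bf 1}^\perp/{\bf 1}$ has signature $(1,1)$, the square of $\dot\phi$ is negative.

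\emph{Summation.} The variation is twice the sum of the maxima minus twice the sum of the minima, so each zero contributes $4T_k(q_k)$. This is complete unless some $\phi_k-\phi_0$ reaches $\pi$, where its principal value jumps. That happens exactly when $a_0+a_k<a_i+a_j$, at two mirror-image points. At either point $|z_0-z_k|$ is stationary. The phasors $z_i$ and $z_j$ then turn rigidly, at $a_k/(a_0+a_k)$ times the rate of $z_k$, so $\Theta$ increases with $\phi_k-\phi_0$. Each jump therefore adds $2\pi a_k^2$, and together they give $4T_k(0)$. In all cases $\mathcal V=4\sum T_k(q_k)$, which proves Eq.~(\ref{elliptic}).

On the axis $a_1=a_2=a_3=a$. Then $q_k=1/2a$, $\alpha_0=\pi/6$, $\alpha_k=\pi/3$ and $T_k=\pi a^2/6$, so that
\begin{equation}
\rho(0)=\frac{A}{6\pi^2},\qquad A=\frac{3\sqrt3}{4}d^2 .
\label{axis}
\end{equation}
As a check, $T_k/a_0^2=2\pi/36$ matches the known buckling of the axial vortex rings by $1/36$ of their repeat distance \cite{BNW,DLMF}.

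Now replace the uniform condensate by an axisymmetric ring that contains the launch radius $|d|$. The hole removes ray $0$ and leaves $A$ unchanged. Equation (\ref{three}) then replaces Eq.~(\ref{axis}). \emph{The hole multiplies the axial vortex density by exactly six.}

\subsection{Pentafoil and general aberrations}\label{penta}

\emph{Let $W$ be any trigonometric polynomial on a thin ring. If all its nonconstant harmonics are odd, there are no vortices. Otherwise there is a constant $C_W>0$ such that $N_\lambda(B)\sim C_W\lambda^2$ for every $B$ containing the bounded set of points reached by at least four rays.}

In the first case we may drop the constant term of $W$. Then $f(\theta+\pi)=-f(\theta)$, and $\Psi_\lambda$ is real.

In the second case we verify (i)--(iii) by analytic continuation in ${\bf x}$, which permutes the $2m\geq4$ complex roots $\zeta=e^{i\theta}$ of $f'$. Two prescribed roots with $\zeta'\ne\pm\zeta$ determine ${\bf x}$ uniquely, through two linear equations. Antipodal roots require $W'(\theta)+W'(\theta+\pi)=0$. Because an even harmonic is present, this confines ${\bf x}$ to finitely many lines. The space of ordered pairs of distinct roots over generic ${\bf x}$ is therefore connected. Continuation can thus take any ordered pair to any other.

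Suppose a relation $\sum\ell_jy_j=0$, with $\sum\ell_j=0$ and $\ell_1\ne0$, holds on a set of positive area. Here $y_j$ is either $\zeta_j$ or $\nabla\theta_j$, and $\ell_j=0$ for the nonreal roots. The relation then holds identically. Average it over the continuations that send root $1$ to root $k$. This shows that $y_k$ is the mean of the other $y_j$, for every $k$, so all the $y_j$ are equal.

For $y_j=\zeta_j$ this is impossible, which proves (i). Parallel chords would give $\theta_1+\theta_2-\theta_3-\theta_4\in2\pi\mathbb Z$, and hence equal gradients $\nabla\theta_j$. But $\nabla\theta_j$ is a nonzero multiple of $(\sin\theta_j,-\cos\theta_j)$, and at most two roots share this direction. This proves (iii).

The number of real rays is even, so (ii) concerns only two rays. Equal amplitudes would mean $f''(\theta_1)=-f''(\theta_2)$. This would continue to every pair of roots, which is impossible for three simple roots. Hence Eq.~(\ref{law}) holds throughout the plane, with $\rho=0$ where there are two rays.

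It remains to show that $C_W=\int\rho\,d^2x$ is positive. Let $n$ be the largest number of rays at a point off the caustic. When ${\bf x}$ cancels the first harmonic, $f'$ changes sign at least four times by the Sturm--Hurwitz theorem, so $n\ge4$. The set with $n$ rays is open and bounded. Triple roots require $W'+W'''=0$ and occur at only finitely many ${\bf x}$, so we may approach a boundary point that has none.

Some real rays must merge there, since otherwise splitting a double root would give $n+2$ rays. For a merging pair at separation $\delta$, both values of $|f''|$ equal $c\delta[1+O(\delta)]$. Their amplitudes diverge while their difference tends to zero. The remaining amplitudes are bounded below. The largest amplitude is thus less than the sum of the others on an open set, where $\rho>0$ almost everywhere.

The trefoil and pentafoil skeletons of Ref.~\cite{Simula} therefore depend on the finite width of the ring. For finite width put $z=r_1+ir_2$ and $\Phi={\rm Re}\,z^m/m+d|z|^2/2$, with $m\geq4$ and $d\ne0$. Conditions (i) and (iii) again follow by continuation.

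With $k=m-1$, the complexified ray map is $(z,\tilde z)\mapsto(X,\tilde X)=(\tilde z^k+dz,\,z^k+d\tilde z)$. It is proper, of degree $k^2$. Its Jacobian vanishes simply on the curves $z\tilde z=c$, where $k^2c^{k-1}=d^2$. As $z\to\infty$ on such a curve, $X\sim dz$ and
\begin{equation}
\tilde X=(X/d)^k+(1-1/k)d^2c/X+\cdots .
\end{equation}
The images of these curves are therefore distinct, and each is covered once. The group of continuations is transitive and generated by transpositions, so it is the full symmetric group. Condition (i) follows as before. A failure of (iii) would put at least $k^2-2>k$ roots on a line, contrary to B\'ezout's theorem.

On the axis there is a central ray with $|\mu|=d^{-2}$. There are also $m$ rays from the radius $r_*=|d|^{1/(m-2)}$, each with $|\mu|=d^{-2}/[m(m-2)]$. For an axisymmetric condensate, the vortex density near the axis is thus positive almost everywhere if
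\begin{equation}
u(r_*)^2/u(0)^2>1-2/m ,
\label{threshold}
\end{equation}
and zero if the inequality is reversed. For the pentafoil the threshold is $3/5$.

\subsection{Astigmatism with mean-field lensing}

Consider a Thomas--Fermi ring of fixed half-width $\delta<1$ in a parabolic trough, so that $u^2\propto\delta^2-(r-1)^2$. Protocol (I) gives
\begin{equation}
W=\tfrac12r^2\cos2\theta+\tfrac12G(r-1)^2+{\rm const},
\end{equation}
where $G$ measures the mean-field kick relative to the astigmatism. With $\kappa=G+d$, the ray equations are
\begin{align}
x_1&=[(\kappa+1)r-G]\cos\theta,\notag\\
x_2&=[(\kappa-1)r-G]\sin\theta .
\label{TF}
\end{align}
For bounded ${\bf x}$ and large fixed $G$, all launch points have $r=1+O(1/G)$. The square-root edges of $u$ then contribute $O(\lambda^{-3/2})$, against $\lambda^{-1}$ for each ray, so Eq.~(\ref{local}) still holds.

Eliminating $r$ gives exactly the thin-ring equation $f'=0$, evaluated at the point $((\kappa-1)x_1,(\kappa+1)x_2)/G$. The caustic is therefore a stretched astroid. By Eq.~(\ref{TF}) the launch points are an affine image of the points $(\cos\theta_j,\sin\theta_j)$, so (i) and (iii) carry over from the thin ring. Differentiation gives $\det\Phi''=Gf''/r$. The counting law holds inside the astroid with the density (\ref{four}) and
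\begin{equation}
a_j^2\propto r_j\,u(r_j)^2/|f''(\theta_j)| .
\end{equation}
As $G\to\infty$ this density tends to Eq.~(\ref{arctan}) wherever $\Gamma$ is smooth, which is almost everywhere.

For $G=0$ and $d\ne\pm1$, by contrast, the phase is quadratic and each illuminated point receives one ray. For large $\lambda$ no vortex remains in any compact part of the illuminated region. At fixed ring width, the mean field thus changes the count in the illuminated region from zero to order $\lambda^2$.

\subsection{Applications of vortex counting}

Equation (\ref{total}) turns an integer into a measurement of astigmatism, $\beta\simeq(N/C)^{1/2}$, that needs no calibration of the image scale. The parity rule sharpens the suggestion \cite{Simula} that caustics can reveal the symmetry of an aberration: on a thin ring, a single vortex shows that an even harmonic is present. Equations (\ref{axis}) and (\ref{threshold}) indicate how to shape a condensate to increase its vortex yield. Since the derivations use only the diffraction integral, they also apply to scalar light and electron waves.

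\section{Conclusions}

We have proved a counting law for the vortex skeletons of aberrated condensates and evaluated it in closed form inside the astroid, the swallowtail and both umbilics. The law gives the total number of vortices produced by an astigmatic thin ring. It also quantifies the enhancement by the ring geometry and by the mean field, which had previously been seen in simulations.

The results are leading-order asymptotics for a thin lens followed by free flight, and we have not estimated the rate of convergence. For general smooth condensates, equality in the counting law is proved away from a closed set of zero area; for the algebraic models it is proved across the caustics. The case in which the atoms continue to interact during the flight remains open.

\end{document}
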